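\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ab}{\bar a}
\newcommand{\fb}{\bar f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Obstacle Problem in Composite Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the obstacle problem $\dv(a\nabla u)=f\chi_{\{u>0\}}$ when $a$ and $f$ are piecewise H\"older continuous and jump across $C^{1,\alpha}$ interfaces, which may touch. In every dimension we classify the blow-ups and prove that they are unique. At a nonsingular point where the data jump, the free boundary is tangent to the interface or crosses it at an explicit angle. Under a sign condition on the jump, near a point of a single interface, it is $C^{1,\log}$ in the first case and piecewise $C^{1,\beta}$ in the second. The logarithmic modulus is optimal. When the sign is reversed, an arbitrarily flat free boundary can turn completely around.
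\end{abstract}

\section{Introduction and Main Results}

This paper concerns the free boundary of the obstacle problem in a medium made of several materials. The problem describes a membrane pressed against a plane, and it defines the mean value sets of a divergence form operator \cite{BH1}. For the Laplacian, Caffarelli \cite{C1,C2} proved that a blow-up at a free boundary point is either a quadratic polynomial or a half-space solution, and that in the second case the free boundary is locally a smooth hypersurface. The theory was extended to Dini continuous right-hand sides by Blank \cite{B}, to Lipschitz coefficients by Focardi, Gelli and Spadaro \cite{FGS}, and to H\"older coefficients by Andreucci and Focardi \cite{AF}. Blank and Hao proved quadratic growth and nondegeneracy for measurable coefficients \cite{BH1}, and Reifenberg flatness for VMO coefficients \cite{BH2}.

A function with a jump is not in VMO, so these results do not describe the free boundary where it meets an interface between two materials. The closest result is due to Armstrong \cite{Ar}. For a flat interface, piecewise constant $a$ and constant $f$, he proved a monotonicity formula and an angle condition for planar blow-ups. To our knowledge, the classification of blow-ups in higher dimensions, their uniqueness, and the regularity of the free boundary at an interface have remained open. We treat these three questions.

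Let $n\ge2$, $x=(x',x_n)$ and $\Omega=\{|x'|<1,\ |x_n|<1\}$. We assume the following for some $0<\alpha<1$ and $0<\lambda<1$.
\begin{itemize}
\item[(a)] Finitely many $C^{1,\alpha}$ graphs $x_n=\varphi_j(x')$, with $-1<\varphi_1\le\dots\le\varphi_l<1$, divide $\Omega$ into layers. We call them interfaces. They may touch.
\item[(b)] The scalar functions $a$ and $f$ satisfy $\lambda\le a,f\le1/\lambda$.
\item[(c)] On each layer, $a$ and $f$ are restrictions of $C^\alpha$ functions.
\end{itemize}
Let $u\in H^1(\Omega)$ be a weak solution of
\begin{equation}\label{main}
\dv(a\nabla u)=f\chi_{\{u>0\}},\qquad u\ge0 .
\end{equation}
Its free boundary is $\Gamma=\Omega\cap\partial\{u>0\}$.

The interfaces through a point $z$ have a common tangent plane there. We use orthonormal coordinates at $z$ in which this plane is $\{x_n=0\}$; if $z$ lies on no interface, any plane will do. Let $a_\pm,f_\pm$ be the limits of $a,f$ at $z$ along the $\pm x_n$-axis. Let $\ab,\fb$ be the step functions with these values on $\{\pm x_n>0\}$. We write
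\[
L=\dv(\ab\nabla\,\cdot\,),\qquad \zeta=x_n/\ab,\qquad [g]=g_+-g_-,\qquad u_{z,r}(x)=r^{-2}u(z+rx),
\]
and $s^\pm=\max\{\pm s,0\}$. We say that the data \emph{jump} if $[a]\ne0$ or $[f]\neq0$.

\begin{defn}
A \emph{cone} is a function of one of the following types.
\begin{itemize}
\item[(S)] A function $S\ge0$ with $LS=\fb$ which is a homogeneous quadratic polynomial in each half-space.
\item[(T)] One of the two functions $T_\pm=f_\pm(x_n^\pm)^2/(2a_\pm)$.
\item[(R)] A function $R_\xi=\frac12\big((\xi'\cdot x'+\xi_n\zeta)^+\big)^2$, where $\xi'\ne0$ and
\begin{equation}\label{xi}
a_+|\xi'|^2+\xi_n^2/a_+=f_+,\qquad a_-|\xi'|^2+\xi_n^2/a_-=f_- .
\end{equation}
\end{itemize}
We call $T_+$ \emph{stable} if $[af]<0$, $T_-$ stable if $[af]>0$, and $R_\xi$ stable if $\xi_n[a]>0$. A cone is \emph{unstable} if the opposite strict inequality holds.
\end{defn}

Without a jump, (T) and (R) are the usual half-space solutions. If $[a]=0\neq[f]$, there is no cone of type (R). If $[a]\ne0$, then \eqref{xi} reads
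\begin{equation}\label{xi2}
|\xi'|^2=\frac{[af]}{[a^2]},\qquad \xi_n^2=\frac{a_+a_-(a_+f_--a_-f_+)}{[a^2]} .
\end{equation}

\begin{theorem}\label{t1}
At every $x_0\in\Gamma$, the functions $u_{x_0,r}$ converge locally uniformly to a cone as $r\to0$.
\end{theorem}

\begin{remark}
Suppose that the data jump at $x_0$ and the blow-up is not of type (S). Then $\Gamma$ is tangent to the interface, or crosses it at the angles fixed by \eqref{xi2}. If $f$ is continuous, the acute angles $\vartheta_\pm$ on the two sides satisfy $\tan\vartheta_\pm=\sqrt{a_\pm/a_\mp}$, as for Brewster's angle in optics. If $a$ is continuous, only tangency is possible.
\end{remark}

\begin{theorem}\label{t2}
Let $x_0\in\Gamma$ lie on exactly one interface $\Sigma$, and let the blow-up at $x_0$ be a stable cone. Then the following holds in a neighborhood of $x_0$.
\begin{itemize}
\item[(i)] If the cone is of type (T), then $\Gamma$ is a $C^1$ hypersurface, tangent to $\Sigma$ at every point of $\Gamma\cap\Sigma$. Its unit normal satisfies
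\[
|\nu(y)-\nu(\tilde y)|\le \frac{C}{\log(1/|y-\tilde y|)} .
\]
\item[(ii)] If the cone is of type (R), then for some $\beta>0$ the part of $\Gamma$ on each closed side of $\Sigma$ is a $C^{1,\beta}$ hypersurface with boundary $\Gamma\cap\Sigma$. The blow-up at every point of $\Gamma\cap\Sigma$ is a stable cone of type (R).
\end{itemize}
\end{theorem}

The next theorem shows that neither the modulus nor the sign conditions can be improved. Put
\[
\kappa=\frac1{a_+f_+}-\frac1{a_-f_-},\qquad c_n=|\mathbb S^{n-1}|\Big/\Big(n\int_{\mathbb S^{n-2}}(\theta_1^+)^3\,d\theta\Big),
\]
so that $c_2=\pi$, and $T_+$ is stable exactly when $\kappa>0$.

\begin{theorem}\label{t3}
\begin{itemize}
\item[(i)] Let the blow-up at $x_0\in\Gamma$ be $T_+$, and let $\kappa\ne0$. Then either $\|u_{x_0,r}-T_+\|_{L^2(B_1)}\le Cr^\beta$ for some $\beta>0$, or $\kappa>0$ and, for some unit vector $\tau\in\R^{n-1}$,
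\begin{equation}\label{loglaw}
\log(1/r)\,(u_{x_0,r}-T_+)\longrightarrow \frac{c_n}{a_+^2\kappa}\,(\tau\cdot x')\,x_n^+\quad\text{in }L^2(B_1).
\end{equation}
\item[(ii)] Let $a=\ab$, $f=\fb$ and $\kappa>0$. There is a solution in $B_1$ satisfying \eqref{loglaw} at the origin, for which the modulus in Theorem \ref{t2}(i) cannot be replaced by $o(1/\log(1/|y-\tilde y|))$.
\item[(iii)] Let $a=\ab$, $f=\fb$, and let $U$ be an unstable cone. There are solutions in $B_1$, arbitrarily close to $U$ in $L^\infty$, with $0\in\Gamma$, whose blow-up at $0$ is of type (T) or (R) and is not a rotation of $U$ about the $x_n$-axis.
\end{itemize}
\end{theorem}

\begin{remark}
Take $a\equiv1$ and $f_+>f_-$ in (iii). We obtain solutions arbitrarily close to $T_+$ whose blow-up is $T_-$. The normal at the origin is then opposite to the normal seen at unit scale.
\end{remark}

We do not treat matrix coefficients, nor the structure of the singular set. In the borderline cases, $[af]=0$ for type (T) and $\xi_n=0$ for type (R), we prove only Theorem \ref{t1}. These cases do not occur when exactly one of $a$ and $f$ jumps.

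Several tools come from earlier work. We compare \eqref{main} with a laminar problem at each scale, as Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN} do for linear equations, and we use their gradient bound. We use the formulas of Weiss \cite{W} and Monneau \cite{M}, and Caffarelli's directional monotonicity argument (see \cite{PSU}). Savin and Yu \cite{SY1,SY2} discovered $C^{1,\log}$ free boundaries in the multiple membrane problem, and our approximate solutions near $T_+$ are modelled on theirs. The device of following a quadratic moment from scale to scale appears in Andersson, Shahgholian and Weiss \cite{ASW}.

Section \ref{s2} collects known facts, and Section \ref{s3} studies the laminar problem. The perturbation lemmas are in Section \ref{s4}. Theorem \ref{t1} is proved in Section \ref{s5}. Section \ref{s6} contains the estimates near $T_+$ and the proof of Theorem \ref{t3}(i). Theorem \ref{t2} is proved in Section \ref{s7}, and the examples are constructed in Section \ref{s8}.

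\section{Preliminary Results}\label{s2}

We write $\|\cdot\|$ for the norm of $L^2(B_1)$, $w_\rho(x)=\rho^{-2}w(\rho x)$, and $\chi_w=\chi_{\{w>0\}}$. A vector is \emph{tangential} if its last component is zero.

\subsection{Growth and Gradient Bounds}

The first lemma is proved in \cite[Section 3]{BH1}. It needs only (b) and measurability.

\begin{lemma}\label{growth}
Let $u$ solve \eqref{main} in $B_{2r}(y)$. If $y\in\Gamma$, then $\sup_{B_r(y)}u\le Cr^2$. If $y\in\overline{\{u>0\}}$, then $\sup_{B_r(y)}u\ge cr^2$. The constants depend only on $n$ and $\lambda$.
\end{lemma}

By \cite{LV,LN}, under (a)--(c) a solution of $\dv(a\nabla w)=h$ satisfies an interior bound for $|\nabla w|$ in terms of $\|w\|_{L^\infty}+\|h\|_{L^\infty}$. The constant does not depend on the distances between the interfaces. It therefore holds for touching interfaces, by moving them slightly apart and passing to the limit. Rescaling and using Lemma \ref{growth}, we get for small $r$
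\begin{equation}\label{grad}
|u|\le Cr^2,\qquad |\nabla u|\le Cr\qquad\text{in }B_r(y),\quad y\in\Gamma .
\end{equation}

\subsection{The Laminar Operator}

Suppose $Lw$ is bounded in $B_1$. Then $w=w_e+w_o/\ab$, where
\[
w_e=\frac{a_+w(x',|x_n|)+a_-w(x',-|x_n|)}{a_++a_-},\quad
w_o=\frac{a_+a_-\operatorname{sgn}x_n}{a_++a_-}\big(w(x',|x_n|)-w(x',-|x_n|)\big).
\]
The functions $w_e,w_o$ are even and odd in $x_n$. Their Laplacians are bounded, and vanish if $Lw=0$. This has two consequences.
\begin{itemize}
\item $w$ is locally $W^{2,p}$ up to $\{x_n=0\}$ from each side, for all $p<\infty$. The tangential gradient $\nabla'w$ is continuous and belongs to $H^1_{loc}(B_1)$.
\item A homogeneous solution of $Lw=0$ in $\R^n$ has integer degree and is a polynomial in each half-space. Those of degree one are the functions $\xi'\cdot x'+\xi_n\zeta$.
\end{itemize}

A \emph{laminar solution} is a solution of $Lv=\fb\chi_v$, $v\ge0$. These are the minimizers of $\int\ab|\nabla v|^2+2\fb v$ among nonnegative functions with given boundary values. A bounded family of them is locally precompact in $C^0\cap H^1$, the tangential gradients are locally precompact in $C^0$, and the limits are laminar solutions.

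Let $v$ be a laminar solution, and let $U\geq0$ satisfy $|LU-\fb\chi_U|\le\delta$. Kato's inequality $L|w|\ge\operatorname{sgn}(w)Lw$ gives
\begin{equation}\label{kato}
L|v-U|\ge\fb\,|\chi_v-\chi_U|-\delta .
\end{equation}
In particular, $|v-V|$ is a subsolution for any two laminar solutions $v,V$.

\subsection{The Weiss Energy}

Set
\[
Q(w)=\int_{B_1}\ab|\nabla w|^2-2\int_{\partial B_1}\ab w^2,\qquad W(w)=Q(w)+2\int_{B_1}\fb w .
\]
If $U$ is $2$-homogeneous and $LU$ is bounded, integration by parts gives
\begin{equation}\label{expand}
W(U+w)=W(U)+Q(w)+2\int_{B_1}(\fb-LU)w .
\end{equation}
The functions $\ab$ and $\fb$ are $0$-homogeneous, so the computation of Weiss \cite{W} applies without change (compare \cite{Ar}). For locally Lipschitz $w$ and almost every $r$,
\begin{equation}\label{weiss}
r\frac{d}{dr}W(w_r)=(n+2)\big(W(\hat w_r)-W(w_r)\big)+\int_{\partial B_1}\ab\,(x\cdot\nabla w_r-2w_r)^2 ,
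\end{equation}
where $\hat w_r$ is the $2$-homogeneous extension of $w_r|_{\partial B_1}$.

\section{The Laminar Problem}\label{s3}

\begin{prop}\label{class}
Every nonzero $2$-homogeneous laminar solution $v$ in $\R^n$ is a cone.
\end{prop}

\begin{proof}
If $|\{v=0\}|=0$, then $v-T_+-T_-$ is a homogeneous solution of $Lw=0$, so $v$ is of type (S). Assume $|\{v=0\}|>0$.

{\bf STEP 1.} Let $\tau$ be tangential. The function $w=\partial_\tau v$ is continuous and $1$-homogeneous. It vanishes on $\{v=0\}$ and solves $Lw=0$ in $\{v>0\}$. Hence
\[
\int_{\mathbb S^{n-1}}\ab|\nabla_\theta w^\pm|^2=(n-1)\int_{\mathbb S^{n-1}}\ab(w^\pm)^2 .
\]
By Section \ref{s2}, the first nonzero eigenvalue of the sphere with weight $\ab$ is $n-1$, with eigenfunctions $\xi'\cdot x'+\xi_n\zeta$. Suppose that $w$ changes sign, and choose $c>0$ so that $w^+-cw^-$ has weighted mean zero. This function has Rayleigh quotient $n-1$, so it is such an eigenfunction. But it vanishes on a set of positive measure, a contradiction.

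Thus no tangential derivative of $v$ changes sign, and all values of $\nabla'v$ lie on one ray. After a rotation in $x'$ we have $v=v(x_1,x_n)$ and $\partial_1v\ge0$.

{\bf STEP 2.} Write $v=r^2g(\theta)$, where $(x_1,x_n)=r(\cos\theta,\sin\theta)$. Since $\partial_1v\ge0$ and $v(0)=0$, we have $g(\pi)=0$. Since $g\ge0$ and $\ab g'$ is continuous, $g'$ vanishes at every zero of $g$. In each half circle, $g''+4g=\fb/\ab$ where $g>0$. So, starting from an endpoint $\theta_0$ of an interval of positivity,
\[
g(\theta)=\frac{\fb}{2\ab}\sin^2(\theta-\theta_0)
\]
until the interface is reached. Consequently an interval of positivity which does not contain $\theta=0$ is a full half circle.

If $g(0)=0$, it follows that $v=T_+$ or $v=T_-$. If $g(0)>0$, there is just one interval of positivity, and its endpoints lie in the two open half circles. In each half-plane $v$ is then the square of the positive part of a linear function. Continuity of $v$ and $\ab\partial_nv$ gives $v=R_\xi$, and the equation gives \eqref{xi}.
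\end{proof}

\begin{lemma}\label{mono}
There is $\eps_*=\eps_*(n,\lambda)>0$ with the following property. Let $v$ be a laminar solution in $B_1$, and let $\tau$ be a tangential vector of any length. If $\partial_\tau v-v\ge-\eps_*$ in $B_{3/4}$, then $\partial_\tau v\ge0$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Let $y\in B_{1/2}$ with $v(y)>0$, and put $q(x)=|x'-y'|^2+(\zeta(x)-\zeta(y))^2$. Then $Lq=2(n-1)\ab+2/\ab$, so $cLq\le\fb$ for a small $c>0$. The function $\partial_\tau v-v+cq$ is a supersolution in $B_{3/4}\cap\{v>0\}$. It is nonnegative on the boundary of this set if $\eps_*$ is small. Hence $\partial_\tau v(y)\ge v(y)$. At zeros of $v$ we have $\partial_\tau v=0$.
\end{proof}

Let $U$ be a cone of type (T) or (R). Write $U=\frac12(\ell^+)^2$, with $\ell$ linear in $(x',\zeta)$, and put $\mathcal C=\{\ell>0\}$. The Dirichlet eigenfunctions of $\mathcal C\cap\mathbb S^{n-1}$ with weight $\ab$ extend to homogeneous solutions of $Lh=0$ in $\mathcal C$, of positive degree, which vanish on $\partial\mathcal C$. We call them \emph{modes} and extend them by zero.

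\begin{lemma}\label{modes}
The modes of degree at most $2$ are spanned by $\ell^+$ and the functions $(\tau\cdot x)\ell^+$, where
\begin{itemize}
\item $\tau\perp\nabla\ell$, if $U=T_+$ or the data do not jump;
\item $\tau$ is tangential and $\tau\perp\xi'$, if $U=R_\xi$ is stable.
\end{itemize}
If $U=R_\xi$ is unstable, there is a mode with degree in $(1,2)$.
\end{lemma}

\begin{proof}
The first case follows by odd reflection. Let $U=R_\xi$ with $\xi_n\neq0$. After a rotation and a reflection, $\xi'=\xi_1e_1$ and $\mu=\xi_n/\xi_1>0$, with $\xi_1>0$. Then $\mathcal C$ is the product of $\R^{n-2}$ and the sector $-\theta_-<\theta<\theta_+$, where
\[
\cot\theta_+=-\mu/a_+,\qquad \cot\theta_-=\mu/a_-,\qquad 0<\theta_-<\pi/2<\theta_+<\pi .
\]
For $0<\gamma\le2$ we have $\sin\gamma\theta_-\ne0$. Separating variables, we see that the sector has a mode of degree $\gamma$ exactly when
\[
\Phi(\gamma):=a_+\cot\gamma\theta_++a_-\cot\gamma\theta_-=0 .
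\]
The only pole of $\Phi$ in $(0,2]$ is $\pi/\theta_+\in(1,2)$, and $\Phi$ decreases on each side of it. Moreover $\Phi(1)=0$ and $\Phi(2)=[a^2]/(2\mu)$. So there is a second zero in $(1,2)$ if $[a]<0$, and no second zero in $(0,2]$ if $[a]>0$.

Let $[a]>0$, and let $h$ be a mode of $\mathcal C$ of degree at most $2$. Since $\ell>0$ in $\mathcal C$, it is the lowest mode and is simple. For $2\le j\le n-1$, difference quotients show that $\partial_jh$ is a homogeneous $H^1_{loc}$ solution vanishing on $\partial\mathcal C$. Its degree is at most $1$, so $\partial_jh=c_j\ell^+$. Then $h-\sum c_jx_j\ell^+$ depends only on $(x_1,x_n)$, and is therefore a multiple of $\ell^+$.
\end{proof}

\section{Perturbation Lemmas}\label{s4}

\subsection{Comparison with Laminar Solutions}

We call a continuous function $w\in H^1(B_1)$, $w\ge0$, a \emph{$\delta$-solution} if
\[
Lw=\fb\chi_w+\dv g+h,\qquad \|g\|_{L^{2n}(B_1)}+\|h\|_{L^{2n}(B_1)}\le\delta .
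\]
Its \emph{replacement} is the laminar solution with the same values on $\partial B_1$.

\begin{lemma}\label{replace}
If $v$ is the replacement of a $\delta$-solution $w$, then
$\|w-v\|_{H^1(B_1)}+\|w-v\|_{L^\infty(B_1)}\le C\delta$.
\end{lemma}

\begin{proof}
Test the difference of the equations with $(w-v-s)^+$ and $(v-w-s)^+$, $s\ge0$. The term $\fb(\chi_w-\chi_v)$ has the sign of $w-v$ and can be dropped. The energy estimate and Stampacchia's iteration give the result.
\end{proof}

Put $\sigma=\alpha/(2n)$, and suppose that $B_r(z)$ meets $\Gamma$ and meets only those interfaces which pass through $z$. Then, for small $r$,
\begin{equation}\label{frozen}
u_{z,r}\ \text{is a $Cr^\sigma$-solution for the data at }z .
\end{equation}
Indeed, $a(z+rx)-\ab(x)$ and $f(z+rx)-\fb(x)$ are $O(r^\alpha)$ outside a slab $\{|x_n|\le Cr^\alpha\}$, and $\nabla u_{z,r}$ is bounded by \eqref{grad}.

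\subsection{Decay of the Distance to a Profile}

We use two families of profiles $U_p$.

\emph{Family I}, near $T_+$. For $p=(b,t)\in\R^{n-1}\times\R$ put $\ell_p=b\cdot x'+t+\fb x_n$ and
\[
U_p(x)=H(x_n,b\cdot x'+t),\qquad H(x_n,s)=\int_{-\infty}^{x_n}\frac{(s+\fb(y)y)^+}{\ab(y)}\,dy .
\]
Thus $U_0=T_+$. Let $\psi(s)=1/(a_-f_-)$ for $s>0$ and $\psi(s)=1/(a_+f_+)$ for $s<0$. Then $\partial_sH$ is Lipschitz, $\partial_sH(x_n,0)=x_n^+/a_+$, and $\partial_s^2H=\psi(s)\chi_H$. Hence
\begin{equation}\label{LU}
LU_p=\big(\fb+\ab\,|b|^2\psi(b\cdot x'+t)\big)\chi_{U_p}.
\end{equation}

\emph{Family II}, near a stable $R_\xi$ or for data without a jump. For $p=(\xi,t)$ put $\ell_p=\xi'\cdot x'+\xi_n\zeta+t$ and $U_p=\frac12(\ell_p^+)^2$. Here $\xi$ satisfies \eqref{xi}. If the data jump, the sign of $\xi_n$ is fixed; if they do not, $\xi'=0$ is allowed. These are laminar solutions, and we set $b=0$ for them.

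In both families $U_p$ is a $C|b|^2$-solution and is comparable to $(\ell_p^+)^2$. The rescaling $(U_p)_\rho$ is the profile with $t$ replaced by $t/\rho$. By Lemma \ref{modes}, the derivatives of $U_p$ in $p$ at $b=0$, $t=0$ span exactly the modes of degree at most $2$.

\begin{lemma}\label{locate}
Let $w$ be a $\delta$-solution which also solves an equation \eqref{main} satisfying (b). Let $|t|\le1$, and suppose $e=\|w-U_p\|+|b|^2+\delta$ is small. Then $|w-U_p|\le Ce$ in $B_{3/4}$. In $B_{1/2}$,
\[
w>0\ \text{ on }\{\ell_p>C\sqrt e\},\qquad w=0\ \text{ on }\{\ell_p<-C\sqrt e\}.
\]
\end{lemma}

\begin{proof}
Let $v,V$ be the replacements of $w,U_p$. The first claim follows from Lemma \ref{replace} and the local boundedness of the subsolution $|v-V|$. It implies the positivity. If $\ell_p(x)<-M\sqrt e$, then $w\le Ce$ in a ball of radius $cM\sqrt e$ about $x$. For large $M$, Lemma \ref{growth} gives $x\notin\overline{\{w>0\}}$.
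\end{proof}

\begin{lemma}\label{decay}
Fix data and a cone $U$ which is $T_+$, a stable $R_\xi$, or a half-space solution for data without a jump. There are $\rho\in(0,\frac14]$, $C$ and $\eta>0$ such that the following holds for all data within $\eta$ of the fixed ones (without a jump, in the third case). Let $w$ be a $\delta$-solution and $U_p$ a profile of the corresponding family. Put
\[
\eps=\|w-U_p\|,\qquad e=\eps+|b|^2+\delta,
\]
and assume $e\le\eta$ and $|t|\le\eta$. Then there is $\tilde p$ with
\[
|\tilde p-p|\le Ce,\qquad \|(w-U_{\tilde p})_\rho\|\le\tfrac12\eps+C(|b|^2+\delta).
\]
\end{lemma}

\begin{proof}
Let $v,V$ be the replacements of $w,U_p$, and let $D=\|v-V\|$. By Lemma \ref{replace} it is enough to find $\tilde p$ with
\begin{equation}\label{goal}
|\tilde p-p|\le C_1D,\qquad \|(v-V-U_{\tilde p}+U_p)_\rho\|\le D/2 .
\end{equation}
Suppose that this fails along a sequence with $\eta_j\to0$, where $\rho$ and $C_1$ are fixed below. Then $D_j>0$. Passing to a subsequence and rotating, we may assume that $v_j$ and $V_j$ converge to $U$ locally uniformly.

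Put $h_j=(v_j-V_j)/D_j$. By \eqref{kato} and Caccioppoli's inequality, $h_j$ is bounded in $H^1(B_{3/4})$. A subsequence converges in $L^2(B_{3/4})$ to some $h$ of norm at most $1$. On compact subsets of $\mathcal C$, both $v_j$ and $V_j$ are eventually positive, so $Lh=0$ in $\mathcal C$. On compact subsets of the complement of $\overline{\mathcal C}$, both eventually vanish by Lemma \ref{growth}. So $h=0$ there, and $h$ has zero trace on $\partial\mathcal C$.

Expand $h$ in modes, and write $h=h'+h''$, where $h'$ contains the degrees at most $2$. By orthogonality,
\[
\|h'\|\le C_0,\qquad \|h''_\rho\|\le C_0\rho^{\gamma-2},
\]
where $\gamma>2$ is the least remaining degree. The constants $C_0,\gamma$ depend only on $U$. We fix $\rho$ with $C_0\rho^{\gamma-2}\le\frac14$.

The function $h'$ is a derivative of the family, and the family is $C^1$ in $p$. So, for a suitable $C_1$, there are $\tilde p_j$ with $|\tilde p_j-p_j|\le C_1D_j$ and $(U_{\tilde p_j}-U_{p_j})/D_j\to h'$ uniformly. Then \eqref{goal} holds for large $j$, a contradiction.
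\end{proof}

We may decrease $\eta$ without changing $\rho$ or $C$, and we do so freely.

\subsection{The Iteration}\label{iter}

Fix a center $z$, a radius $r_0$ and a point $y\in\Gamma$. Put $d=|y-z|$, $r_k=\rho^kr_0$ and $u_k=u_{z,r_k}$. Let $K$ be the last index with $r_K\ge\Lambda d$, where $\Lambda$ is a large constant; $K=\infty$ if $d=0$. By \eqref{frozen}, $u_k$ is a $\delta_k$-solution for $k\le K$, with $\delta_k=\rho^{\sigma k}\delta_0$ and $\delta_0=Cr_0^\sigma$.

Start from some $p_0$ with $|t_0|\le\eta$, and write
\[
\eps_k=\|u_k-U_{p_k}\|,\qquad e_k=\eps_k+|b_k|^2+\delta_k .
\]
Step $k$ consists in applying Lemma \ref{decay} to $u_k$ and $p_k$, and putting $U_{p_{k+1}}=(U_{\tilde p})_\rho$. It gives
\begin{gather}
\eps_{k+1}\le\tfrac12\eps_k+C(|b_k|^2+\delta_k),\label{it1}\\
|b_{k+1}-b_k|+|\xi_{k+1}-\xi_k|+|\rho t_{k+1}-t_k|\le Ce_k .\label{it2}
\end{gather}
(The term in $\xi$ is absent for Family I.) Lemma \ref{locate} at the point $y$ gives
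\begin{equation}\label{aty}
\big|\ell_{p_k}\big((y-z)/r_k\big)\big|\le C\sqrt{e_k},\qquad |t_k|\le C(d/r_k+\sqrt{e_k}).
\end{equation}
We fix $\Lambda$ large and $\eta_1$ small. Then step $k\le K$ can be made whenever $e_k\le\eta_1$.

Suppose that the steps $k<N$ have been made. Then
\begin{equation}\label{back}
|t_k|\le C(\rho^{N-k}+e_k),\qquad k\le N .
\end{equation}
Indeed, for a large fixed $B$ and small $\eta$, \eqref{it1} and \eqref{it2} show that $\eps_k+B(|b_k|^2+\delta_k)$ at most doubles at each step. So $e_j\le C2^{j-k}e_k$ for $j\ge k$. Now iterate $|t_k|\le\rho|t_{k+1}|+Ce_k$ and use $\rho\le\frac14$. If all steps can be made, \eqref{back} gives $|t_k|\le Ce_k$.

\begin{prop}\label{propII}
For Family II there is $\beta\in(0,\sigma)$ such that, if $e_0$ is small enough, the iteration reaches $K$ and
\[
e_k+|\xi_j-\xi_k|\le C\rho^{\beta k}e_0,\qquad k\le j\le K .
\]
If $d=0$, then $\xi_k$ converges to some $\xi$ with $|\xi-\xi_0|\le Ce_0$, and
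\begin{equation}\label{rateII}
\|u_{z,r}-U_{(\xi,0)}\|\le C(r/r_0)^\beta e_0,\qquad 0<r\le r_0 .
\end{equation}
\end{prop}

\begin{proof}
Here $b_k=0$. Choose $\beta$ with $\rho^\beta>\max\{\frac12,\rho^\sigma\}$. Induction on \eqref{it1} bounds $e_k$, and keeps it below $\eta_1$. Then sum \eqref{it2}. If $d=0$, use also $|t_k|\le Ce_k$.
\end{proof}

\section{Uniqueness of Blow-ups}\label{s5}

\begin{proof}[Proof of Theorem \ref{t1}]
Write $u_r=u_{x_0,r}$.

{\bf STEP 1.} Let $v$ be the replacement of $u_r$. By minimality, \eqref{frozen} and Lemma \ref{replace},
\[
W(\hat u_r)\ge W(v)\ge W(u_r)-Cr^\sigma .
\]
By \eqref{weiss}, $W(u_r)+Cr^\sigma$ is nondecreasing for a suitable $C$. It is bounded, so $W(u_r)$ has a limit $W_0$ as $r\to0$, and the last term of \eqref{weiss} is integrable with respect to $dr/r$.

By Lemma \ref{replace}, the family $u_r$ is locally precompact in $C^0\cap H^1$. Each blow-up is therefore a $2$-homogeneous laminar solution with energy $W_0$. It is nonzero by Lemma \ref{growth}, so it is a cone by Proposition \ref{class}. The set of blow-ups is compact and connected, since it is the limit set of a continuous curve.

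{\bf STEP 2.} Suppose that one blow-up $S$ is of type (S). Put $w=u_r-S$ and $M(r)=\int_{\partial B_1}\ab w^2$. For almost every $r$, Green's formula gives
\[
\frac r2M'(r)=\int_{\partial B_1}\ab w(x\cdot\nabla w-2w)=Q(w)+\int_{B_1}\fb w(\chi_{u_r}-1)+O(r^\sigma).
\]
To bound the error we used \eqref{grad}, and the fact that the slab $\{|x_n|\le Cr^\alpha\}$ meets $B_1$ and $\partial B_1$ in sets of measure $O(r^\alpha)$. The last integral equals $\int_{B_1\cap\{u_r=0\}}\fb S\ge0$. By \eqref{expand}, $Q(w)=W(u_r)-W_0\ge-Cr^\sigma$. Hence $M(r)+Cr^\sigma$ is nondecreasing. It tends to zero along a sequence, so $M(r)\to0$ and $S$ is the only blow-up.

{\bf STEP 3.} Suppose that no blow-up is of type (S). If the data do not jump at $x_0$, convergence follows from \eqref{rateII}. If they jump, \eqref{xi2} and connectedness leave two cases. Either the blow-up is unique and of type (T), or all blow-ups are of type (R), with the same $|\xi'|>0$ and the same $\xi_n$. In the second case we must show that the direction of $\xi'$ is unique.

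For small $r$, the function $u_r$ is close to some $R_{\xi(r)}$. For a fixed large $M_0$, all these cones satisfy $M_0\partial_{\xi'(r)}R_{\xi(r)}\ge R_{\xi(r)}$ in $B_1$. So the replacement $v$ of $u_r$ satisfies
\[
M_0\partial_{\xi'(r)}v-v\ge-\eps_*/2\quad\text{in }B_{3/4}.
\]
For a tangential vector $\tau$ with $|\tau|\le2$, put $E(r,\tau)=\|(\partial_\tau u_r)^-\|$. The function $(\partial_\tau v)^-$ is a subsolution. Hence $\partial_\tau v\ge-\mu$ in $B_{3/4}$, where $\mu=C(E(r,\tau)+r^\sigma)$.

Apply Lemma \ref{mono} to the vector $M_0\xi'(r)+\eps_*\tau/(2\mu)$. We get $\partial_{\tilde\tau}v\ge0$ in $B_{1/2}$ for $\tilde\tau=\tau+2\mu M_0\xi'(r)/\eps_*$. By Lemma \ref{replace},
\begin{equation}\label{cone}
|\tilde\tau-\tau|\le C(E(r,\tau)+r^\sigma),\qquad E(r/2,\tilde\tau)\le Cr^\sigma .
\end{equation}

Now let $u_{s_j}\to R_\xi$, and let $\tau$ be a tangential unit vector with $\tau\cdot\xi'\ge0$. Then $E(s_j,\tau)\to0$. Iterate \eqref{cone} on the radii $2^{-k}s_j$. The resulting vectors converge, as $k\to\infty$, to a vector $\tau_j$ with
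\[
|\tau_j-\tau|\le C(E(s_j,\tau)+s_j^\sigma),\qquad \lim_{r\to0}E(r,\tau_j)=0 .
\]
Thus every blow-up $R_{\tilde\xi}$ satisfies $\tau_j\cdot\tilde\xi'\ge0$. Letting $j\to\infty$, we get $\tau\cdot\tilde\xi'\ge0$ for all such $\tau$. So $\tilde\xi'$ is a positive multiple of $\xi'$, and $\tilde\xi=\xi$.
\end{proof}

\section{Estimates near a Tangential Cone}\label{s6}

We use the iteration of Section \ref{iter} with Family I. The estimate \eqref{it2} allows the slope to change by $C|b_k|^2$ at each step, so we need the sign of this change. Put
\[
P(w)=c_0\int_{B_{1/2}}w\,x'x_n\,dx\in\R^{n-1},\qquad c_0=\frac{2^{n+5}a_+\,n(n+2)(n+4)}{|\mathbb S^{n-1}|}.
\]
The constant is chosen so that $P\big((b\cdot x')x_n^+/a_+\big)=b$. Write $P_k=P(u_k)$ and $q_k=|P_k|$.

We have $P(U_{(0,t)})=0$ and $U_{(b,t)}-U_{(0,t)}=(b\cdot x')x_n^+/a_++O(|b|^2+|b||t|)$. Hence
\begin{equation}\label{Pb}
|P_k-b_k|\le C(\eps_k+|b_k|^2+|b_k||t_k|).
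\end{equation}
For small $\eta$ it follows that $|b_k|\le2q_k+C\eps_k$, and that $e_k$ is comparable to $\eps_k+q_k^2+\delta_k$. Thus \eqref{it1} gives
\begin{equation}\label{eps}
\eps_{k+1}\le\tfrac23\eps_k+C_2(q_k^2+\delta_k).
\end{equation}

\begin{lemma}\label{moment}
Let $A=a_+\kappa\log(1/\rho)/c_n$. At each step of the iteration,
\begin{equation}\label{ode}
P_{k+1}=(1-Aq_k)P_k+O\big((q_k+e_k)|t_k|+e_k^{3/2}+\delta_k\big).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$ from $b,t,e,\delta$, and let $v$ be the replacement of $u_k$.

{\bf STEP 1.} Let $G=G(|x|)\in C^{1,1}$ vanish outside $B_{1/2}$ and solve
\[
G''+\frac{n+3}{r}G'=\chi_{\{r<1/2\}}-\rho^{-n-4}\chi_{\{r<\rho/2\}} .
\]
Explicitly, $(n+4)r^{n+3}G'=r^{n+4}-\min\{r/\rho,\frac12\}^{n+4}$ for $r\le\frac12$. So $G>0$ in $B_{1/2}$, and integration by parts gives
\begin{equation}\label{Gint}
\int_0^\infty r^{n+1}G\,dr=\frac{2^{-n-4}\log(1/\rho)}{(n+2)(n+4)} .
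\end{equation}
Since $L(x'\zeta G)=\Delta(x'x_nG)=x'x_n\big(G''+(n+3)G'/r\big)$, testing the equation of $v$ gives
\[
P_k-P_{k+1}=P(v)-P(v_\rho)+O(\delta)=c_0\int\fb\,\chi_v\,x'\zeta\,G\,dx+O(\delta).
\]

{\bf STEP 2.} Since $\partial_nG=0$ on $\{x_n=0\}$, the function $LG=\ab\Delta G$ is bounded. Testing \eqref{kato} with $G$ and using \eqref{LU}, we obtain
\begin{equation}\label{L1}
\int|\chi_v-\chi_{U_p}|\,G\le Ce .
\end{equation}
By Lemma \ref{locate}, $|x_n|\le C(|t|+\sqrt e)$ wherever this integrand is nonzero. Hence
\[
P_k-P_{k+1}=I(b,t)+O(e|t|+e^{3/2}+\delta),\qquad I(b,t)=c_0\int\fb\,\chi_{U_p}\,x'\zeta\,G\,dx .
\]

{\bf STEP 3.} Let $y(s)$ solve $s+\fb(y)y=0$, and put
\[
J(x',s)=\int_0^{y(s)}\fb\,\zeta\,G(x',x_n)\,dx_n .
\]
The region $\{x_n>0\}$ contributes nothing to $I$, by oddness in $x'$. So
\[
I(b,t)=-c_0\int x'J(x',b\cdot x'+t)\,dx'.
\]
The derivative $\partial_sJ=s\,\psi(s)\,G(x',y(s))$ is Lipschitz in $s$ and even in $x'$. Therefore
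\[
\partial_tI=-c_0\int x'\big(\partial_sJ(x',b\cdot x'+t)-\partial_sJ(x',t)\big)dx'=O(|b|).
\]
Also $J=\frac12s^2\psi(s)G(x',0)+O(|s|^3)$. By rotational symmetry and \eqref{Gint},
\[
I(b,0)=\frac{c_0\kappa}{2}\,|b|\,b\int(x_1^+)^3G(x',0)\,dx'+O(|b|^3)=A|b|b+O(|b|^3).
\]
Thus $I(b,t)=A|b|b+O(|b||t|+e^{3/2})$. Finally, \eqref{Pb} gives $|b|b=q_kP_k+O(e|t|+e^{3/2})$, and $|b|\le2q_k+Ce$.
\end{proof}

\begin{prop}\label{propI}
Let $\kappa>0$. If $e_0$ is small enough, the iteration reaches $K$, and
\[
e_k\le C\min\{\sqrt{e_0},\,(k+1)^{-2}\},\qquad k\le K .
\]
The constants are uniform when $\kappa$ is bounded away from zero.
\end{prop}

\begin{proof}
Let $N\le K$ be finite, and suppose that $e_k\le\eta_1$ for $k<N$. Put
\[
Y_k=q_k+\frac{A}{2C_2}\eps_k+B\delta_k,
\]
with $B$ large. Then $cY_k^2\le e_k\le CY_k$. Combine \eqref{ode}, \eqref{eps} and \eqref{back}, and use $q_k\le C\sqrt{e_k}$. For $k<N$ we get
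\[
Y_{k+1}\le Y_k-c(q_k^2+\eps_k+\delta_k)+C\rho^{N-k}Y_k+Ce_k^{3/2}.
\]
If $\eta_1$ is small, the last term is absorbed, and
\[
Y_{k+1}\le(1+C\rho^{N-k})Y_k-cY_k^2 .
\]
The products $\prod_{j<k}(1+C\rho^{N-j})$ are bounded independently of $k$ and $N$. Dividing $Y_k$ by them, we obtain a nonnegative sequence with $Z_{k+1}\le Z_k-cZ_k^2$. Hence
\[
Y_k\le C\min\{Y_0,(k+1)^{-1}\},\qquad k\le N .
\]
In particular $e_N\le C\sqrt{e_0}\le\eta_1$, so the induction on $N$ continues. Inserting $q_k\le C/(k+1)$ in \eqref{eps} gives $\eps_k\le C(k+1)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(i)]
Take $z=y=x_0$, $p_0=0$ and $r_0$ small. The numbers $\mu_k=\|u_k-T_+\|$ are small and tend to zero. The map $p\mapsto U_p$ has injective derivative at $0$, so $|p_k|\le C(\eps_k+\mu_k)$. Then \eqref{it1} gives $\eps_{k+1}\le\frac23\eps_k+C(\mu_k^2+\delta_k)$. Hence all steps can be made, $e_k\to0$, and $|t_k|\le Ce_k$.

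Put $m_k=\eps_k+\delta_k^{2/3}$. By \eqref{eps} and \eqref{ode}, there is $\theta<1$ such that
\[
m_{k+1}\le\theta m_k+C_2q_k^2,\qquad P_{k+1}=(1-Aq_k)P_k+O\big((m_k+q_k^2)^{3/2}\big).
\]
Fix any $M\ge2C_2/(1-\theta)$.

Suppose first that $m_k>Mq_k^2$ for all large $k$. Then $m_{k+1}\le\frac{1+\theta}2m_k$ for these $k$. So $e_k$ and $p_k$ decay geometrically, which is the first alternative.

Otherwise, at some index $k$,
\begin{equation}\label{inv}
m_k\le Mq_k^2,\qquad q_k>0\ \text{ small in terms of }M .
\end{equation}
Then $P_{k+1}=(1-Aq_k)P_k+O(q_k^3)$, and $m_{k+1}\le\frac{1+\theta}2Mq_k^2\le Mq_{k+1}^2$. So \eqref{inv} holds at all later indices. Since $q_k\to0$, we must have $A>0$, and then $kq_k\to1/A$. The direction $P_k/q_k$ changes by $O(k^{-2})$ at each step, so it converges to a unit vector $\tau$. Finally, by \eqref{Pb},
\[
u_k-T_+=(P_k\cdot x')\,x_n^+/a_++O(k^{-2})\quad\text{in }L^2(B_1).
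\]
Since $\log(1/r_k)\sim k\log(1/\rho)$, this gives \eqref{loglaw} along $r_k$. The other radii follow by rescaling.
\end{proof}

\section{Regularity of the Free Boundary}\label{s7}

\begin{proof}[Proof of Theorem \ref{t2}]
After a reflection, the blow-up at $x_0$ is $T_+$ (case T) or $R_\xi$ (case R). Fix a small $r_0$ for which $u_{x_0,r_0}$ is very close to it. Constants may now depend on $r_0$.

Let $y\in\Gamma$ be near $x_0$, let $z$ be a nearest point of $\Sigma$, and put $d=|y-z|$. The data and the coordinates at $z$ are close to those at $x_0$. So Proposition \ref{propI} or \ref{propII} applies with center $z$ and the same $r_0$. Put
\[
\omega(r)=1/\log(1/r)\ \text{ in case T},\qquad \omega(r)=r^{\beta/2}\ \text{ in case R},
\]
where $\beta$ is small enough for all uses of Proposition \ref{propII} below. In both cases
\begin{equation}\label{om}
\sqrt{e_k}\le C\omega(r_k),\qquad k\le K .
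\end{equation}
In case R we work on one closed side of $\Sigma$ at a time, and all points $y,\tilde y,x$ below lie on that side. Let $\nu_k$ be the unit normal of $\Sigma$ at $z$ in case T. In case R, let it be the direction of $\nabla\ell_{p_k}$ on the chosen side.

{\bf STEP 1.} We define a unit vector $\nu(y)$ such that
\begin{equation}\label{nu}
|\nu(y)-\nu_k|\le C\omega(r_k),\qquad k\le K .
\end{equation}
If $d=0$, take $\nu(y)=\lim\nu_k$. In this case $e_k,t_k\to0$, so the blow-up at $y$ is a stable cone of the same type as at $x_0$.

If $d>0$, then $r_K$ is comparable to $d$. The ball $B_{d/2}(y)$ meets neither $\Sigma$ nor its tangent plane at $z$. For a unit vector $\nu$ put
\[
h_\nu(x)=\frac{f(y)}{2a(y)}\big((\nu\cdot x)^+\big)^2 .
\]
From \eqref{aty}, \eqref{om} and the form of $U_{p_K}$ we get $\|u_{y,d/2}-h_{\nu_K}\|\le C\omega(d)$. We now apply Proposition \ref{propII} with center $y$, initial radius $d/2$, and data without a jump. It yields $\nu(y)$ with $|\nu(y)-\nu_K|\le C\omega(d)$, which implies \eqref{nu}. It also yields
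\begin{equation}\label{inner}
\|u_{y,r}-h_{\nu(y)}\|\le C(r/d)^\beta\omega(d)\le C\omega(r),\qquad r\le d/2 .
\end{equation}
All the vectors $\nu(y)$ and $\nu_k$ are close to $\nu(x_0)$.

{\bf STEP 2.} Let $y,\tilde y\in\Gamma$ be near $x_0$, and put $r=|y-\tilde y|$. We claim that
\begin{equation}\label{modulus}
|\nu(y)-\nu(\tilde y)|\le C\omega(r).
\end{equation}
If $r\le d/16$, use \eqref{inner} at $y$ with radius $2r$ and at $\tilde y$ with radius $3r$. The two approximations of $u$ are quadratic polynomials on a common ball of radius comparable to $r$. Comparing their Hessians gives \eqref{modulus}.

If $r>d/16$, then $\tilde d\le17r$ and $|z-\tilde z|\le Cr$. Choose $k$ so that $r_k$ is a large bounded multiple of $r$; then $k\le K$ and $k\le\tilde K$. By \eqref{nu} it is enough to bound $|\nu_k-\tilde\nu_k|$. In case T this is at most $Cr^\alpha$. In case R, the profiles centered at $z$ and at $\tilde z$ are quadratic polynomials on a common ball of radius comparable to $r$, on the chosen side. Comparing their Hessians gives $|\nu_k-\tilde\nu_k|\le C(e_k+\tilde e_k)$. This proves \eqref{modulus}.

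{\bf STEP 3.} Let $r=|x-y|$ be small. Then
\begin{equation}\label{flat}
\begin{aligned}
u(x)>0\quad&\text{if }\ (x-y)\cdot\nu(y)>Cr\sqrt{\omega(r)},\\
x\notin\overline{\{u>0\}}\quad&\text{if }\ (x-y)\cdot\nu(y)<-Cr\sqrt{\omega(r)} .
\end{aligned}
\end{equation}
For $r\le d/8$ this follows from Lemma \ref{locate} and \eqref{inner}. For $r>d/8$, apply Lemma \ref{locate} to $u_k$, with $r_k$ a large bounded multiple of $r$, and use \eqref{aty}, \eqref{om} and \eqref{nu}. In case R the gap between $\Sigma$ and its tangent plane adds an error $O(r^{1+\alpha})$, which is of lower order.

In case T, \eqref{flat} shows that near $x_0$ every line parallel to $\nu(x_0)$ meets $\Gamma$ exactly once. It also shows that the resulting graph is differentiable, with normal $\nu$. By \eqref{modulus} and Step 1, (i) follows.

In case R, flatten $\Sigma$ by a $C^{1,\alpha}$ diffeomorphism whose differential at $x_0$ is the identity, and take $\xi'$ along $e_1$. On both sides $\nu\cdot e_1\ge c>0$. The same argument, with lines parallel to $e_1$, shows that
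\[
\Gamma\cap\{\pm x_n\ge0\}=\{x_1=g_\pm(x_2,\dots,x_n)\}
\]
near $x_0$. By \eqref{modulus}, $g_\pm$ is $C^{1,\beta/2}$ up to $\{x_n=0\}$. This proves (ii).
\end{proof}

\section{Examples}\label{s8}

In this section $a=\ab$ and $f=\fb$. We use the following device to put the origin on the free boundary. Let $V_t\ge0$, $|t|\le t_*$, depend continuously on $t$ in $C(\overline B_1)$, and let $v_t$ be the laminar solution with the boundary values of $V_t$. By \eqref{kato}, $v_t$ also depends continuously on $t$. Suppose
\begin{equation}\label{ends}
v_{-t_*}(0)=0<v_{t_*}(0).
\end{equation}
For the largest $t$ with $v_t(0)=0$, Lemma \ref{growth} passes to the limit from above and shows that $0\in\partial\{v_t>0\}$.

\begin{proof}[Proof of Theorem \ref{t3}(ii)]
Take $V_t=U_{(b,t)}$ from Family I, with $b\ne0$ small. Then $|v_t-V_t|\le C|b|^2$. By Lemma \ref{locate}, \eqref{ends} holds with $t_*=C|b|$. Let $u=v_t$ be the solution just selected.

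Run the iteration with $z=y=0$, $r_0=1$, $p_0=(b,t)$ and $\delta_0=0$. By Proposition \ref{propI} all steps can be made, $\sup_ke_k$ is small, and the blow-up is $T_+$. Moreover $m_0\le C|b|^2$ and $q_0\ge|b|/2$. So \eqref{inv} holds at $k=0$, with $M$ independent of $b$. As in Section \ref{s6}, this gives \eqref{loglaw} and $|b_k|\sim1/(Ak)$.

By \eqref{L1}, the symmetric difference of $\{u_k>0\}$ and $\{x_n>0\}$ in $B_{1/4}$ has measure at least $c|b_k|-Ce_k\ge c/k$ for large $k$. Hence the graph $\Gamma$ deviates from its tangent plane at $0$ by at least $cr_k/\log(1/r_k)$ in $B_{r_k}$. This excludes any better modulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(iii)]
{\bf STEP 1.} We construct $V_t$, uniformly close to $U$, such that
\begin{equation}\label{lower}
W(V_t)<W(U),\qquad |t|\le t_* .
\end{equation}
Here $t_*>0$ is arbitrarily small.

Let $U=T_+$ and $\kappa<0$; the case of $T_-$ is symmetric. Take $V_t=U_{(se_1,t)}$, with $0<s\ll t_*$. The function $V_0$ is $2$-homogeneous, so \eqref{expand} and \eqref{LU} give
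\[
\frac{d}{ds}W(V_0)=-2s^2\int_{B_1}\psi(x_1)\,x_1x_n^++O(s^3)=2\kappa s^2\int_{B_1}x_1^+x_n^++O(s^3).
\]
Hence $W(V_0)\le W(T_+)-cs^3$. Next apply \eqref{expand} to $V_0$ and $w=V_t-V_0$. As $(s,t)\to0$ we have $w/t\to x_n^+/a_+$ in $H^1(B_1)$, and $Q(x_n^+)<0$. The function $\fb-LV_0$ is $O(s^2)$ on $\{V_0>0\}$, and the integral of $w$ over $\{V_0=0\}$ is $O(|t|^3)$. Therefore
\[
W(V_t)\le W(T_+)-cs^3-ct^2+Cs^2|t|+C|t|^3,
\]
and \eqref{lower} follows.

Now let $U=\frac12(\ell^+)^2$ be an unstable cone of type (R). By Lemma \ref{modes} there is a mode $h$ of degree $\gamma\in(1,2)$. For any $w\in H^1(B_1)$ vanishing outside $\mathcal C$, the bilinear form of $Q$ satisfies $Q(h,w)=(\gamma-2)\int_{\partial B_1}\ab hw$, and similarly for $\ell^+$. So $Q$ is negative definite on the span of $\ell^+$ and $h$. This remains true if $h$ is replaced by $\phi=(|h|-\mu)^+\operatorname{sgn}h$ with $\mu>0$ small. Take
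\[
V_t=\tfrac12\big((\ell+t)^+\big)^2+s\phi,\qquad 0<s\ll t_* .
\]
This is nonnegative for small $t_*$, because $\phi$ vanishes near $\{\ell\le0\}$. By \eqref{expand},
\[
W(V_t)-W(U)=Q(t\ell^++s\phi)+o(t^2+s^2)<0 .
\]

{\bf STEP 2.} As $s\to0$, the solutions $v_{\pm t_*}$ converge uniformly to two laminar solutions. One is positive at $0$, and the other vanishes near $0$. By Lemma \ref{growth}, \eqref{ends} holds for small $s$. We thus obtain a solution $u=v_t$, close to $U$, with $0\in\Gamma$. Let $U_*$ be its blow-up at $0$. By \eqref{weiss} and minimality,
\[
W(U_*)\le W(u)\le W(V_t)<W(U).
\]
So $U_*$ is not a rotation of $U$ about the $x_n$-axis.

It remains to exclude type (S). The energy of a cone equals the integral of $\fb$ times the cone over $B_1$. The difference of two cones of type (S) is $w_e+w_o/\ab$, with $w_e,w_o$ even and odd homogeneous harmonic quadratics. It has integral zero over each half ball, so all cones of type (S) have the same energy. Since $T_++T_-$ and $R_\xi+R_{-\xi}$ are of type (S), this energy exceeds $W(U)$. Hence $U_*$ is of type (T) or (R).
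\end{proof}

\end{document}
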